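\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bP}{\mathbb P}
\newcommand{\sD}{\mathsf D}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\claimend}{\hfill{\tiny Claim.}$\dashv$\medskip}

\title{Definable maximal discrete sets and transcendence over $L$}
\author{Claude}
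\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to provable equivalence, which statements have the form ``$\cR$ has a definable maximal discrete set''. For $\Pi^1_1$ relations and $\Delta^1_2$ sets, they are exactly the $\Pi^1_3$ consequences of ``every real is constructible''. In particular, the theorem of Schrittesser and T\"ornquist on the Sacks and Miller extensions fails for $\Pi^1_1$ relations, which answers one of their questions. For compact relations, the existence of a Borel maximal discrete set can be any $\Sigma^1_3$ sentence, and the existence of a $\Pi^1_1$ one can be any $\Pi^1_3$ sentence. We also show that any maximal orthogonal family of measures yields a countable coloring of the Hamming graph. Hence, in ZF+DC, there is no such family if all sets have the Baire property, or are measurable, or are Ramsey, or have the Silver property.
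\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

{\bf (A)} Vitali sets, mad families and maximal orthogonal families of measures all arise by applying Zorn's lemma to a simple binary relation. This paper is about the circumstances in which such objects can be defined.

\begin{definition}
Given a binary relation $\cR$, call two distinct points $x,y$ \emph{adjacent} if $x\mathbin{\cR}y$ or $y\mathbin{\cR}x$. A set is \emph{$\cR$-discrete} if it contains no two adjacent points. It is \emph{maximal $\cR$-discrete} if, in addition, every point outside it is adjacent to one of its members.
\end{definition}

All relations below live on effectively presented Polish spaces. Pointclasses written in light type are effective, while the words Borel, analytic and co-analytic allow real parameters. Consider the statement
\begin{equation}\tag{$\sD$}
\text{every $\Sigma^1_1$ relation has a $\Delta^1_2$ maximal discrete set.}
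\end{equation}
It is true in $L$, and false if there is a Cohen or random real over $L$. Schrittesser and T\"ornquist \cite{ST} proved that it remains true after adding a Sacks or Miller real to $L$. Schrittesser \cite{Schrittesser} extended this to iterated Sacks forcing, and Schilhan \cite{Schilhan} to hypergraphs and to splitting forcing.

These theorems treat one model at a time. We ask instead which properties of the universe can be detected by the definable maximal discrete sets of a single relation. The answer turns out to depend only on logical form.

\begin{theorem}\label{t.main}
Up to equivalence provable in {\rm ZFC}:
\begin{enumerate}[label=$(\arabic*)$]
\item The statements ``$\cR$ has a Borel maximal discrete set'', for $\cR$ a $\Sigma^1_1$ relation, are exactly the $\Sigma^1_3$ sentences.
\item The statements ``$\cR$ has a $\Pi^1_1$ maximal discrete set'', for $\cR$ a $\Sigma^1_1$ relation, are exactly the $\Pi^1_3$ sentences.
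\item The statements ``$\cR$ has a $\Delta^1_2$ maximal discrete set'', for $\cR$ a $\Sigma^1_1$ relation, are exactly the $\Pi^1_3$ consequences of $\sD$.
\item The statements ``$\cR$ has a $\Delta^1_2$ maximal discrete set'', for $\cR$ a $\Pi^1_1$ relation, are exactly the $\Pi^1_3$ consequences of ``every real is constructible''.
\end{enumerate}
In $(1)$ and $(2)$ it suffices to use $\Pi^0_1$, hence compact, relations on $2^\omega$. In $(4)$ it suffices to use equivalence relations whose classes have at most two elements.
\end{theorem}

So maximal discrete sets can be created by forcing as well as destroyed by it.

\begin{corollary}\label{c.compact}\
\begin{enumerate}[label=$(\arabic*)$]
\item There is a $\Pi^0_1$ relation on $2^\omega$ which has a Borel maximal discrete set if and only if there is a non-constructible real.
\item There is a $\Pi^0_1$ relation on $2^\omega$ which has a $\Pi^1_1$ maximal discrete set if every real is constructible, and no co-analytic one otherwise.
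\item The set of (codes of) closed relations on $2^\omega$ having a Borel maximal discrete set is $\mathbf{\Sigma}^1_3$-complete.
\end{enumerate}
\end{corollary}

By (2), the bound $\Delta^1_2$ in \cite{ST} cannot be lowered to $\Pi^1_1$, even for compact relations for which $\Pi^1_1$ is attained in $L$. Items (1) and (3) should be compared with the theorem of Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} that Borel $3$-colorability is $\mathbf{\Sigma}^1_2$-complete. That property is absolute by Shoenfield's theorem, and ours is not. An earlier relation designed to detect a property of the universe is the Borel graph of Horowitz and Shelah \cite{HS}, which has a maximal discrete set if $\omega_1^{L[a]}=\omega_1$ for some real $a$, and has none in Solovay's model.

\medskip

{\bf (B)} Question (4) in \cite[\S6]{ST} asks whether the two main existence theorems of that paper fail for $\Pi^1_1$ relations. For the first of them, $\sD$ in the Sacks and Miller extensions, the failure is as complete as it could be.

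\begin{theorem}\label{t.pairs}
There is a $\Pi^1_1$ equivalence relation with classes of size at most two such that, for every real $a$, it has a $\Sigma^1_2[a]$ transversal if and only if every real belongs to $L[a]$.
\end{theorem}

Mansfield \cite{Mansfield} showed that a $\Sigma^1_2$ wellordering of the reals forces all reals to be constructible. Theorem \ref{t.pairs} says that a $\Sigma^1_2$ choice from a co-analytic family of pairs already does so.

The second existence theorem, \cite[Theorem~3.2]{ST}, concerns an arbitrary ground model of CH. For co-analytic relations its truth depends on the ground model, and in Theorem \ref{t.ch} we say exactly how. It holds for Sacks forcing if and only if no $L[a]$ contains all the reals, and for Miller forcing if and only if no $L[a]\cap\omega^\omega$ is dominating.

\medskip

{\bf (C)} The motivating example in \cite{ST} is that of maximal orthogonal families (\emph{mofs}) in the space $P(2^\omega)$ of Borel probability measures. There is no analytic mof, by Preiss and Rataj \cite{PR}; see also \cite{KS,Mejak}. A $\Pi^1_1$ mof exists in $L$ \cite{FT} and under $\sD$ \cite{ST}. There is none in the presence of a Cohen, random or Mathias real over $L$ \cite{FT,FFT,ST}. We show that these obstructions have a common source in the \emph{Hamming graph} $\Gamma$, which joins two points of $2^\omega$ when they differ in exactly one coordinate.

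\begin{theorem}[ZF+DC]\label{t.mof}
If there is a mof in $P(2^\omega)$, then $\Gamma$ has a coloring with countably many colors. If there is a $\Sigma^1_2[a]$ mof, then $\Gamma$ has such a coloring with $\Sigma^1_2[a]$ graph, and a $\Delta^1_2[a]$ maximal discrete set.
\end{theorem}

It follows that each of four classical regularity properties rules out mofs, with no uniformization hypothesis, and that there is no ordinal definable mof in the Silver extension (Corollary \ref{c.mof}). For mad families and the Ramsey property, uniformization was recently eliminated in \cite{HLZ}.

\medskip

{\bf (D)} We treat $\Pi^1_1$ relations in \S\ref{s.coanalytic}, and their behavior over models of CH in \S\ref{s.ch}. Compact and $\Sigma^1_1$ relations are the subject of \S\ref{s.compact}, which completes the proof of Theorem \ref{t.main}. Theorem \ref{t.mof} is proved in \S\ref{s.mof}. We do not obtain a combinatorial description of $\sD$ itself, or of the existence of a $\Pi^1_1$ mof. These problems are among those listed in \S\ref{s.questions}.

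\section{Co-analytic relations and constructibility}\label{s.coanalytic}

We need the following classical results. See \cite[Chapter~4]{Moschovakis} for (1) and \cite[Chapter~25]{Jech} for (2).

\begin{fact}\label{f.classical}\
\begin{enumerate}[label=$(\arabic*)$]
\item (Kond\^o, Addison) Every $\Pi^1_1$ subset of a product can be uniformized by a $\Pi^1_1$ set. The class $\Sigma^1_2$ has the reduction property, and every non-empty $\Sigma^1_2$ set has a $\Delta^1_2$ member.
\item (Mansfield, Solovay) A $\Sigma^1_2[a]$ set with an element outside $L[a]$ has a perfect subset.
\end{enumerate}
\end{fact}

We first record the upper bounds in Theorem \ref{t.main}.

\begin{lemma}\label{l.upper}
Let $\cR$ be $\Sigma^1_1$ or $\Pi^1_1$.
\begin{enumerate}[label=$(\arabic*)$]
\item Every $\Sigma^1_2[a]$ maximal $\cR$-discrete set is $\Delta^1_2[a]$. One exists if every real is in $L[a]$.
\item The existence of a $\Delta^1_2$ maximal $\cR$-discrete set is a $\Pi^1_3$ statement, and so is the existence of a $\Pi^1_1$ one.
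\item If $\cR$ is $\Sigma^1_1$, the existence of a Borel maximal $\cR$-discrete set is a $\Sigma^1_3$ statement.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complement of a maximal discrete set $M$ consists of the points adjacent to a member of $M$, so it is $\Sigma^1_2[a]$ when $M$ is. If every real is in $L[a]$, run through the points in the order $<_{L[a]}$, and accept a point when it is adjacent to no point accepted earlier. A point is accepted if and only if some real codes the initial segment of $<_{L[a]}$ ending with that point, together with a run of this procedure on the segment which accepts it. This is $\Sigma^1_2[a]$.

(2) If $M$ is $\Sigma^1_2$, its discreteness is $\Pi^1_2$ and its maximality is $\Pi^1_3$. Now quantify over an index $e\in\omega$ for $M$, and use that $\Pi^1_3$ is closed under number quantifiers.

(3) An analytic maximal discrete set has analytic complement, so it is Borel. For an analytic set, discreteness is $\Pi^1_1$ and maximality is $\Pi^1_2$ in a code. Now quantify over the code.
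\end{proof}

The main theorem of this section is the following. Taking a false sentence for $\varphi$ gives Theorem \ref{t.pairs}.

\begin{theorem}\label{t.coanalytic}
For every $\Pi^1_3$ sentence $\varphi$ there is a $\Pi^1_1$ equivalence relation $E$, with classes of size at most two, for which {\rm ZFC} proves the following. For every real $a$, the relation $E$ has a $\Sigma^1_2[a]$ transversal if and only if either $\varphi$ holds or every real is in $L[a]$.
\end{theorem}

The proof is a diagonalization against all $\Sigma^1_2$ sets. The difficulty is that the edge which defeats a given set must be recognized in a $\Pi^1_1$ way, although membership of its two ends in the set is only $\Sigma^1_2$. We arrange that each end carries a witness for the membership of the other. Hiding a witness in a point of a perfect set is an idea familiar from Miller's coding method \cite{Miller}.

Continuous functions on $2^\omega$ are coded by reals in the usual way. The set of codes is arithmetical, evaluation is recursive, and by compactness so is the approximation of the range. In particular, ``$z$ is in the range of the function coded by $c$'' is arithmetical.

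\begin{proof}[Proof of Theorem \ref{t.coanalytic}]
Write $\varphi$ as $(\forall x\in2^\omega)\ x\in W$, where $W$ is $\Sigma^1_2$. Let $I=\omega\times2^\omega$. The underlying space of $E$ is
\[
X=(I\times2^\omega)\sqcup(I\times2^\omega\times2^\omega).
\]
We write $\ell(p,z)$ for points of the first summand and $r(p,c,x)$ for points of the second, and call them \emph{left} and \emph{right} points. The points with first coordinate $p$ form the \emph{$p$-th block}. Fix a $\Sigma^1_2$ set $U\subseteq I\times X$ such that, for each $a$, the sections $U_{(e,a)}$, $e\in\omega$, are all the $\Sigma^1_2[a]$ subsets of $X$.

\emph{Left ends.} Choose a $\Pi^1_1$ predicate $\theta$ such that
\[
\ell(p,z)\in U_p\iff(\exists w\in2^\omega)\ \theta(p,z,w).
\]
By uniformization we may assume that $w$ is unique when it exists. Let $C_0(p,c)$ say that $c$ codes a pair of continuous maps $\pi_c,\rho_c\colon2^\omega\to2^\omega$ such that $\pi_c$ is injective and
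\[
(\forall d\in2^\omega)\ \theta(p,\pi_c(d),\rho_c(d)).
\]
This is $\Pi^1_1$. Let $C\subseteq C_0$ be a $\Pi^1_1$ uniformization, which selects one $c$ for each $p$ in the domain of $C_0$.

\emph{Right ends.} Consider the $\Sigma^1_2$ sets
\[
A=\{(p,c,x):r(p,c,x)\in U_p\},\qquad B=\{(p,c,x):x\in W\}.
\]
By reduction there are disjoint $\Sigma^1_2$ sets $A'\subseteq A$ and $B'\subseteq B$ with $A'\cup B'=A\cup B$. Write $A'$ as the projection of a $\Pi^1_1$ set of quadruples $(p,c,x,v)$, where $v\in2^\omega$. Let $S$ be a $\Pi^1_1$ uniformization of that set which selects one pair $(x,v)$ for each $(p,c)$ in its domain.

\emph{Edges.} Join $\ell(p,z)$ to $r(p,c,x)$ when
\begin{equation}\label{e.edge}
C(p,c)\ \wedge\ (\exists v)\,\big[S(p,c,x,v)\wedge z=\pi_c(x\oplus v)\big].
\end{equation}
Since $\pi_c$ is injective, the second conjunct may be replaced by
\[
z\in\ran\pi_c\ \wedge\ (\forall x',v)\,\big[z=\pi_c(x'\oplus v)\implies x'=x\wedge S(p,c,x,v)\big].
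\]
So \eqref{e.edge} is $\Pi^1_1$. Each block contains at most one edge, because $p$ determines $c$, then $(x,v)$, and then $z$. Therefore the edges, taken in both directions, together with the diagonal form a $\Pi^1_1$ equivalence relation $E$ with classes of size at most two.

\begin{claim}
If $\varphi$ fails and some real is not in $L[a]$, then $E$ has no $\Sigma^1_2[a]$ transversal.
\end{claim}

\noindent{\it Proof of claim}:
Suppose that $U_p$ is a transversal, where $p=(e,a)$. If the $p$-th block contains an edge, then its left end is in $U_p$ because $C\subseteq C_0$, and its right end is in $U_p$ because $A'\subseteq A$. This is impossible. So the block contains no edge, and hence the whole block is contained in $U_p$.

In particular, the $\Pi^1_1[a]$ set $\{(z,w):\theta(p,z,w)\}$ projects onto $2^\omega$, so it has an element outside $L[a]$. By Fact \ref{f.classical}(2) it contains the range of a continuous injection $d\mapsto(\pi(d),\rho(d))$ on $2^\omega$. Since $z$ determines $w$, the map $\pi$ is itself injective. Thus $p$ is in the domain of $C_0$, and we may fix $c$ with $C(p,c)$.

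Now pick $x_0\notin W$. Then $(p,c,x_0)\in A\setminus B\subseteq A'$, so there is a pair $(x,v)$ with $S(p,c,x,v)$. But then $\ell(p,\pi_c(x\oplus v))$ is joined to $r(p,c,x)$, a contradiction.
\claimend

\begin{claim}
If $\varphi$ holds, then $E$ has a $\Sigma^1_2$ transversal.
\end{claim}

\noindent{\it Proof of claim}:
The left points together with the right points lying on no edge form a transversal. As $W=2^\omega$, the set $B'$ is the complement of $A'$. If $(p,c,x)\in A'$, then $S$ selects some pair for $(p,c)$. Hence $r(p,c,x)$ lies on no edge if and only if
\[
\neg C(p,c)\ \vee\ (p,c,x)\in B'\ \vee\ (\exists x',v)\,\big[x'\neq x\wedge S(p,c,x',v)\big].
\]
This is $\Sigma^1_2$.
\claimend

The remaining case, where every real is in $L[a]$, is covered by Lemma \ref{l.upper}(1).
\end{proof}

Theorem \ref{t.main}(4) follows from Theorem \ref{t.coanalytic} with $a=0$, together with Lemma \ref{l.upper}(1) and (2).

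\begin{remark}
The sentences ``there is no Cohen real over $L$'', ``there is no dominating real over $L$'', ``there is no unbounded real over $L$'' and ``$\omega_1^L=\omega_1$'' are all $\Pi^1_3$ consequences of ``every real is constructible''. So each is equivalent to the existence of a $\Delta^1_2$ transversal for some $\Pi^1_1$ family of pairs. The third fails in the Miller extension of $L$, where $\sD$ holds, so it cannot be expressed in this way by any $\Sigma^1_1$ relation.
\end{remark}

\section{Co-analytic relations over a model of CH}\label{s.ch}

In this section $\bP$ is Sacks or Miller forcing. Say that a relation has a \emph{$\bP$-absolute} maximal discrete set if the ground model $V$ contains a sequence of $\omega_1$ codes for analytic sets whose union is maximal discrete both in $V$ and in every $\bP$-generic extension of $V$. Under CH, every analytic relation has one \cite[Theorem~3.2]{ST}.

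\begin{theorem}\label{t.ch}
Assume {\rm CH}. The following are equivalent.
\begin{enumerate}[label=$(\arabic*)$]
\item Every co-analytic relation on $\omega^\omega$ has a $\bP$-absolute maximal discrete set.
\item For every real $a$, there is a real outside $L[a]$ (if $\bP$ is Sacks forcing), respectively a function eventually dominated by no member of $L[a]$ (if $\bP$ is Miller forcing).
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem in \cite{ST} is phrased with closed sets. For Sacks forcing the proof below does produce compact sets. For Miller forcing closed sets are too few. To see this, make the eventually zero points of $2^\omega$ pairwise adjacent, and add no other edges. A subset of $\omega$ with unbounded enumeration over $V$ is then an isolated vertex which lies in no discrete closed set coded in $V$.
\end{remark}

We use three known results.

\begin{fact}\label{f.trees}\
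\begin{enumerate}[label=$(\arabic*)$]
\item (\cite[Fact~3.4]{ST}) Below any condition, a name for a real is forced by some stronger condition to equal $\eta(\dot x_G)$, where $\eta$ is a continuous function in $V$ and $\dot x_G$ is the generic real.
\item (\cite[Corollary~3.6]{ST}) For every analytic relation, Borel function $\eta$ and $p\in\bP$, there is $q\leq p$ such that either any two distinct points of $\eta([q])$ are adjacent, or no two are.
\item (Brendle and L\"owe \cite{BL}) Condition (2) of Theorem \ref{t.ch} implies that, for every $\mathbf{\Sigma}^1_2$ set $S$ and $p\in\bP$, there is $q\leq p$ with $[q]\subseteq S$ or $[q]\cap S=\emptyset$.
\end{enumerate}
\end{fact}

Item (2) also holds for co-analytic relations: apply it to the analytic relation of non-adjacency.

\begin{proof}[Proof of Theorem \ref{t.ch}]
$(2)\Rightarrow(1)$. We first observe that if $S$ is $\mathbf{\Sigma}^1_2$ and $[q]\subseteq S$, then some $q'\leq q$ forces $\dot x_G\in S$. Indeed, by uniformization $S$ is the domain of a function $f$ into $2^\omega$ with $\mathbf{\Pi}^1_1$ graph. The sets $\{x\in S:f(x)(n)=i\}$ are $\mathbf{\Sigma}^1_2$. By Fact \ref{f.trees}(3) and a fusion argument, there is $q'\leq q$ such that $f$ agrees on $[q']$ with a continuous function $g$. The assertion that $(x,g(x))$ lies in the graph of $f$ for all $x\in[q']$ is $\mathbf{\Pi}^1_1$, so it persists to the extension.

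Let $\cR$ be co-analytic. Using CH, list as $\langle(p_\xi,\eta_\xi):\xi<\omega_1\rangle$ all pairs consisting of a condition and a continuous function into $\omega^\omega$. We choose analytic sets $A_\xi$ so that $M_\xi=\bigcup_{\delta<\xi}A_\delta$ is always discrete. At stage $\xi$, let $S$ be the set of $x$ such that $\eta_\xi(x)$ belongs to $M_\xi$ or is adjacent to a member of $M_\xi$. This set is $\mathbf{\Sigma}^1_2$, so there are two cases.

If $[q]\subseteq S$ for some $q\leq p_\xi$, let $A_\xi=\emptyset$. Shrink $q$ as above so that it forces $\dot x_G\in S$.

Otherwise take $q\leq p_\xi$ with $[q]\cap S=\emptyset$, and shrink it as in Fact \ref{f.trees}(2). If $\eta_\xi([q])$ is discrete, let $A_\xi=\eta_\xi([q])$. If not, let $A_\xi=\{y\}$ for some $y\in\eta_\xi([q])$. In the latter case, the assertion that $\eta_\xi(x)$ equals $y$ or is adjacent to $y$, for all $x\in[q]$, is $\mathbf{\Pi}^1_1$ and therefore absolute.

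In every case $M_{\xi+1}$ is discrete, and $q$ forces that $\eta_\xi(\dot x_G)$ belongs to $M_{\xi+1}$ or is adjacent to one of its members. Discreteness of $M_\xi$ is $\mathbf{\Pi}^1_2$, so it persists to the extension. By Fact \ref{f.trees}(1) and density, $\bigcup_\xi A_\xi$ is maximal there. The constant functions $\eta_\xi$ ensure that it is also maximal in $V$.

\medskip

$(1)\Rightarrow(2)$. Suppose (2) fails for $a$. Let $c$ range over codes for continuous injections $\pi_c\colon2^\omega\to\omega^\omega$, and let $y,g\in\omega^\omega$. Say that $g$ \emph{covers} $(c,y)$ if:
\begin{itemize}
\item in the Sacks case, $g=c\oplus y$;
\item in the Miller case, $g$ dominates everywhere both $y$ and each point of $\ran\pi_c$.
\end{itemize}
Since $\ran\pi_c$ is compact, our assumption says that every $(c,y)\in V$ is covered by some $g\in L[a]$.

Choose a $\Pi^1_1[a]$ predicate $\theta$ such that $g\in L[a]$ if and only if $\theta(g,w)$ for some $w\in2^\omega$, with $w$ unique. By Shoenfield's theorem this $w$ lies in $L[a]$. Fix a recursive injection $(g,w)\mapsto\langle g,w\rangle$ into $2^\omega$. On the space $\omega^\omega\sqcup(\omega^\omega)^2$, which is homeomorphic to $\omega^\omega$, join $z$ to $(c,y)$ when
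\[
z=\pi_c(\langle g,w\rangle)\text{ for some $g,w$ such that $\theta(g,w)$ and $g$ covers $(c,y)$.}
\]
As with \eqref{e.edge}, injectivity of $\pi_c$ makes this relation $\Pi^1_1[a]$.

Let $x$ be $\bP$-generic, and work in $V[x]$. If $z$ is joined to $(c,y)$, then both $z$ and $y$ belong to $L[a]$ in the Sacks case, and both are dominated by a member of $L[a]$ in the Miller case. So the point $x$, and every point $(c,x)$, is an isolated vertex.

Suppose $M$ is a maximal discrete set in $V[x]$ which is a union of analytic sets coded in $V$. Then $x$ belongs to one of these sets, say $A$. As $x\notin V$, the part of $A$ in the first summand is uncountable in $V$. Thus there is $c\in V$ such that $\pi_c(d)\in A$ for all $d\in2^\omega\cap V$. Next, $(c,x)$ belongs to another of the sets, say $A'$. By $\mathbf{\Sigma}^1_1$ absoluteness there is $y\in V$ with $(c,y)\in A'$. Choose $g\in L[a]$ covering $(c,y)$, and $w$ with $\theta(g,w)$. Then $\pi_c(\langle g,w\rangle)$ and $(c,y)$ are adjacent members of $M$, a contradiction.
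\end{proof}

\section{Compact relations}\label{s.compact}

A maximal discrete set need not contain any prescribed non-isolated point. The next lemma lets us impose such demands nevertheless, at the price of an alternative: a set which ignores a demand must contain a maximal discrete set for a second relation $\cH$. The construction is modeled on the reductions of satisfiability to the minimum independent dominating set problem due to Irving \cite{Irving} and Halld\'orsson \cite{Halldorsson}. They replace each clause by many vertices, and we replace it by a copy of $\cH$.

Let $\cP$ be a relation on a set $X$, let $K\subseteq Y\times X$, and let $\cH$ be a relation on $2^\omega$. We call the sections $K_r$, for $r\in Y$, \emph{demands}. A \emph{solution} is a maximal $\cP$-discrete set which meets every demand. Let $\cR$ be the least reflexive and symmetric relation on $X\sqcup(Y\times2^\omega)$ which contains $\cP$ and satisfies
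\[
x\in K_r\implies x\mathbin{\cR}(r,z),\qquad\quad z\mathbin{\cH}z'\implies(r,z)\mathbin{\cR}(r,z').
\]

\begin{lemma}\label{l.demands}\
\begin{enumerate}[label=$(\arabic*)$]
\item A subset of $X$ is maximal $\cR$-discrete if and only if it is a solution.
\item If $M$ is maximal $\cR$-discrete and $M_r=\{z:(r,z)\in M\}$ is non-empty, then $M_r$ is maximal $\cH$-discrete.
\item If $A$ is maximal $\cP$-discrete and $N$ is maximal $\cH$-discrete, then
\[
A\cup\big(\{r:K_r\cap A=\emptyset\}\times N\big)
\]
is maximal $\cR$-discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbors of $(r,z)$ in $X$ are exactly the members of $K_r$, which gives (1). If $M_r\neq\emptyset$ then $M\cap K_r=\emptyset$, so any neighbor of $(r,z)$ in $M$ lies in $\{r\}\times M_r$. This gives (2). The set in (3) is discrete. A point of $X$ is accounted for by $A$, as is a point $(r,z)$ with $K_r\cap A\neq\emptyset$. The remaining points are accounted for by $N$.
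\end{proof}

\begin{prop}\label{p.compact}
Let $\varphi$ be a $\Sigma^1_4$ sentence and $\cH$ a $\Sigma^1_1$ relation on $2^\omega$. There is a $\Sigma^1_1$ relation $\cR$ on $2^\omega$, which is $\Pi^0_1$ if $\cH$ is, for which {\rm ZFC} proves:
\begin{enumerate}[label=$(\arabic*)$]
\item If $\varphi$ holds, then $\cR$ has a co-analytic maximal discrete set. This set is Borel if $\varphi$ is $\Sigma^1_3$, and it is $\Pi^1_1$ if $\varphi$ is $\Pi^1_3$.
\item If $\varphi$ fails, then every maximal $\cR$-discrete set $M$ has a continuous preimage which is maximal $\cH$-discrete. If $M$ is $\Delta^1_2$, the preimage can be taken to be $\Delta^1_2$.
\item If $\cH$ has a $\Delta^1_2$ maximal discrete set, then so does $\cR$.
\end{enumerate}
\end{prop}

\begin{proof}
With all variables ranging over $2^\omega$, write $\varphi$ in the form
\begin{equation}\label{e.normal}
(\exists b)(\forall x)(\exists y)(\forall z)\ \psi(b,x,y,z).
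\end{equation}
In general we take $\psi$ to be $\Sigma^0_2$, and independent of $b$ when $\varphi$ is $\Pi^1_3$. When $\varphi$ is $\Sigma^1_3$ we instead take $\psi$ to be $\Pi^0_2$ and independent of $z$. In either case $\psi$ defines a $\Sigma^0_2$ set $Q\subseteq(2^\omega)^4$ or its complement. Write $Q=\bigcup_nF_n$, where the $F_n$ are uniformly $\Pi^0_1$, and put
\[
F=\{(v,u)\in(2^\omega)^4\times2^\omega:(\forall n)\ (0^n1\subseteq u\implies v\in F_n)\}.
\]
Let $\bar0$ be the zero sequence. Then $F$ is $\Pi^0_1$, it contains every $(v,\bar0)$, and
\[
v\in Q\iff(\exists u\neq\bar0)\ (v,u)\in F.
\]

The space $X$ and the edges of $\cP$ are as follows.
\begin{itemize}
\item For each $v\in(2^\omega)^4$ there are two adjacent points $v^+$ and $v^-$. We read them as the assertions $v\in Q$ and $v\notin Q$.
\item For each $(v,u)\in F$ there is a point $s(v,u)$. There is one further point $*$, adjacent to every $s(v,\bar0)$.
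\item For each $b\in2^\omega$ there are two adjacent points $[b]^+$ and $[b]^-$.
\item For each $(b,x,y)$ there is a point $t(b,x,y)$. For every $z$, it is adjacent to that one of $(b,x,y,z)^{\pm}$ which asserts $\neg\psi(b,x,y,z)$.
\end{itemize}
The demands are:
\begin{enumerate}[label=(\roman*)]
\item the set $\{*\}$;
\item for each $(v,u)\in F$, the set $\{v^+\}$ if $u\neq\bar0$, and the set $\{v^+,v^-\}$ if $u=\bar0$;
\item for each $v$, the set $\{v^-\}\cup\{s(v,u):(v,u)\in F\}$;
\item the set $\{[b]^+:b\in2^\omega\}$;
\item for each $(b,x)$, the set $\{[b]^-\}\cup\{t(b,x,y):y\in2^\omega\}$.
\end{enumerate}
Both $X$ and the index set $Y$ of the demands are finite disjoint unions of $\Pi^0_1$ subsets of powers of $2^\omega$. The sets $\cP$ and $K$ are $\Pi^0_1$. For (ii), note that $v^-$ is added to the demand only on the closed set where $u=\bar0$.

Let $\cR$ be as in Lemma \ref{l.demands}. It is $\Sigma^1_1$, and it is $\Pi^0_1$ when $\cH$ is. We regard its field as a $\Pi^0_1$ subset of $2^\omega$, and make the other points of $2^\omega$ isolated vertices. This adds a fixed $\Sigma^0_1$ set to every maximal discrete set, and we ignore it.

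\begin{claim}\label{cl.solution}
If there is a solution, then $\varphi$ holds.
\end{claim}

\noindent{\it Proof of claim}:
Let $A$ be a solution. By (i), it contains no point $s(v,\bar0)$. If $v\in Q$, then $v^+\in A$ by (ii). If $v\notin Q$, then $v^-\in A$ by (iii). So $A$ contains every true assertion $v^{\pm}$, and by discreteness $t(b,x,y)\in A$ implies $(\forall z)\,\psi(b,x,y,z)$. By (iv) there is $b$ with $[b]^+\in A$. Then $[b]^-\notin A$, so by (v), for every $x$ there is $y$ with $t(b,x,y)\in A$. Thus $b$ witnesses \eqref{e.normal}.
\claimend

Conversely, suppose $b_0$ witnesses \eqref{e.normal}. Let $A$ consist of:
\begin{itemize}
\item the point $*$ and all $s(v,u)$ with $u\neq\bar0$;
\item all true assertions $v^{\pm}$;
\item the point $[b_0]^+$ and all $[b]^-$ with $b\neq b_0$;
\item all $t(b,x,y)$ such that $(\forall z)\,\psi(b,x,y,z)$.
\end{itemize}
This set is discrete and meets every demand. It is maximal, since an omitted point $t(b,x,y)$ is adjacent to a true assertion, and every other omitted point is adjacent to $*$ or to its own opposite. So $A$ is maximal $\cR$-discrete by Lemma \ref{l.demands}(1). It is $\Pi^1_1[b_0]$. If $\varphi$ is $\Sigma^1_3$, the quantifier over $z$ is vacuous and $A$ is Borel. If $\varphi$ is $\Pi^1_3$, we may take $b_0=\bar0$. This proves (1).

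If $\varphi$ fails, then by Claim \ref{cl.solution} and Lemma \ref{l.demands}(1) a maximal $\cR$-discrete set $M$ is not contained in $X$. So some $M_r$ is non-empty, and it is maximal $\cH$-discrete by Lemma \ref{l.demands}(2). If $M$ is $\Delta^1_2$, the set of such $r$ is $\Sigma^1_2$ and has a $\Delta^1_2$ member. For that $r$, the set $M_r$ is $\Delta^1_2$. This proves (2).

Finally, $\cP$ has an arithmetical maximal discrete set $A$. Take $*$, all $s(v,u)$ with $u\neq\bar0$, all $[b]^+$, all $t(b,x,y)$, and all the points $v^{\pm}$ which assert $\psi(v)$. The set $\{r:K_r\cap A=\emptyset\}$ is $\Pi^1_1$, so (3) follows from Lemma \ref{l.demands}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Part (4) was proved in \S\ref{s.coanalytic}, and Lemma \ref{l.upper} gives one inclusion in each of (1)--(3).

For the other inclusion in (1) and (2), let $\cH$ be the $\Pi^0_1$ relation of differing in at most one coordinate. Its maximal discrete sets are those of $\Gamma$, and none of them has the Baire property. Indeed, such a set is not meager, since countably many of its translates cover $2^\omega$. Nor is it comeager in a basic open set, since it would then contain an edge. So if $\varphi$ fails, the relation $\cR$ of Proposition \ref{p.compact} has no Borel or co-analytic maximal discrete set. If $\varphi$ holds, it has one of the required complexity.

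For (3), let $\cH$ be the disjoint sum of the sections of a universal $\Sigma^1_1$ relation, chosen so that every $\Sigma^1_1$ relation on $2^\omega$ is the section at a recursive point. Every effectively presented Polish space is $\Delta^1_1$ isomorphic to a $\Delta^1_1$ subset of $2^\omega$. Hence $\cH$ has a $\Delta^1_2$ maximal discrete set if and only if $\sD$ holds. Given a $\Pi^1_3$ sentence $\varphi$, the relation of Proposition \ref{p.compact} therefore has a $\Delta^1_2$ maximal discrete set if and only if $\varphi\vee\sD$. When $\sD$ implies $\varphi$, this is equivalent to $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.compact}]
The existence of a non-constructible real is a $\Sigma^1_3$ sentence. Apply the preceding argument to it for (1), and to its negation for (2). For (3), let $\varphi$ have a free real variable $a$. The construction then gives a relation $\cR_a$ which is $\Pi^0_1[a]$ uniformly in $a$, so that a code for it depends continuously on $a$. It has a Borel maximal discrete set if and only if $\varphi(a)$. The upper bound is Lemma \ref{l.upper}(3), whose proof is uniform in $\cR$.
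\end{proof}

\section{Every mof colors the Hamming graph}\label{s.mof}

In this section we work in ZF+DC. As in \cite{KS,ST}, we test a mof against product measures. Here the simplest ones suffice.

For $x\in2^\omega$, let $\mu_x$ be the product measure on $2^\omega$ under which the $n$-th coordinate equals $x(n)$ with probability $2/3$. By Kakutani's theorem \cite{Kakutani}, $\mu_x$ and $\mu_y$ are equivalent if $x$ and $y$ differ in finitely many coordinates, and orthogonal otherwise. Write $x^n$ for the result of changing the $n$-th coordinate of $x$.

\begin{lemma}\label{l.weak}
For every $x$ and every Borel set $S$, we have $\mu_{x^n}(S)\leq2\mu_x(S)$ for all $n$, and $\mu_{x^n}(S)\to\mu_x(S)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The density $g_n$ of $\mu_{x^n}$ with respect to $\mu_x$ depends only on the $n$-th coordinate, and takes the values $1/2$ and $2$. The functions $g_n-1$ are independent and have mean zero, so they form a bounded orthogonal sequence in $L^2(\mu_x)$. By Bessel's inequality, $\int_S(g_n-1)\,d\mu_x\to0$.
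\end{proof}

For $\nu\in P(2^\omega)$, let $m(x,\nu)$ be the mass of the part of $\mu_x$ which is absolutely continuous with respect to $\nu$. Since $m(x,\nu)=\sup_k\|\mu_x\wedge k\nu\|$, the function $m$ is $\Delta^1_1$.

A measure can be non-orthogonal to only countably many members of an orthogonal family. So for each $\nu$ the set $\{x:m(x,\nu)>0\}$ is countable. By the effective Luzin--Novikov theorem \cite[4F]{Moschovakis}, there are uniformly $\Delta^1_1$ functions $h_k\colon P(2^\omega)\to2^\omega$ such that
\begin{equation}\label{e.LN}
m(x,\nu)>0\implies(\exists k)\ x=h_k(\nu).
\end{equation}
Fix also a $\Delta^1_1$ linear order of $P(2^\omega)$ and a recursive enumeration of the rationals.

\begin{proof}[Proof of Theorem \ref{t.mof}]
Let $\cA$ be a mof, and let $x\in2^\omega$. List without repetition, as $(\nu_j)$, the countably many members of $\cA$ which are not orthogonal to $\mu_x$. Choose pairwise disjoint Borel sets $S_j$ such that $\mu_x\res S_j$ is the part of $\mu_x$ absolutely continuous with respect to $\nu_j$. What remains of $\mu_x$ is orthogonal to every member of $\cA$, so it vanishes by maximality. Thus
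\begin{equation}\label{e.mass}
\sum_jm(x,\nu_j)=1.
\end{equation}
Each $\mu_{x^n}$ is equivalent to $\mu_x$. Hence $m(x^n,\nu_j)=\mu_{x^n}(S_j)$, and $m(x^n,\nu)=0$ for every other $\nu\in\cA$.

For rational $q>0$ and $y\in2^\omega$, consider the finite set
\[
F_q(y)=\{\nu\in\cA:m(y,\nu)>q\}.
\]
Let $q(x)$ be the first positive rational $q$ such that $F_q(x)\neq\emptyset$ and $m(x,\nu_j)\neq q$ for all $j$. It exists by \eqref{e.mass}, as the numbers $m(x,\nu_j)$ can accumulate only at $0$.

We claim that, for $q=q(x)$,
\begin{equation}\label{e.stable}
F_q(x^n)=F_q(x)\quad\text{for all sufficiently large }n.
\end{equation}
By the first part of Lemma \ref{l.weak}, only the finitely many $\nu_j$ with $m(x,\nu_j)>q/2$ can belong to any of these sets. For each of them, $m(x^n,\nu_j)\to m(x,\nu_j)\neq q$ by the second part. This proves \eqref{e.stable}.

Let $N(x)$ be least such that the equality in \eqref{e.stable} holds for all $n\geq N(x)$. Let $\nu(x)$ be the least element of $F_{q(x)}(x)$. Using \eqref{e.LN}, let $k(x)$ be least with $x=h_{k(x)}(\nu(x))$. Define
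\[
\chi(x)=\big(q(x),\ x\res N(x),\ k(x)\big).
\]
This function has countably many values. Suppose that $y=x^n$ and $\chi(y)=\chi(x)$. Then $y\res N(x)=x\res N(x)$, so $n\geq N(x)$. Since $q(y)=q(x)$, it follows from \eqref{e.stable} that $\nu(y)=\nu(x)$. But then
\[
y=h_{k(y)}(\nu(y))=h_{k(x)}(\nu(x))=x,
\]
which is absurd. So $\chi$ is a coloring of $\Gamma$.

Now suppose that $\cA$ is $\Sigma^1_2[a]$. A finite or infinite list of distinct members of $\cA$ which satisfies \eqref{e.mass} must include every member not orthogonal to $\mu_x$. Being such a list is $\Sigma^1_2[a]$, and $\chi(x)$ is computed from $x$ and any such list in a $\Delta^1_1$ way. So the graph of $\chi$ is $\Sigma^1_2[a]$.

Finally, identify the colors with natural numbers. By recursion on $\chi(x)$, put $x$ into $M$ when no neighbor of $x$ with a smaller color is in $M$. Then $M$ is maximal $\Gamma$-discrete. Whether $x\in M$ is decided in a $\Delta^1_1$ way from the colors of the countably many finite modifications of $x$. Hence $M$ is $\Delta^1_2[a]$.
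\end{proof}

A \emph{Silver cube} is the set of all extensions in $2^\omega$ of a partial function with co-infinite domain. A set has the \emph{Silver property} if every cube has a subcube which is contained in the set or disjoint from it.

\begin{corollary}\label{c.mof}\
\begin{enumerate}[label=$(\arabic*)$]
\item There is no mof if all sets of reals have the Baire property, or all are Lebesgue measurable, or all are completely Ramsey, or all have the Silver property.
\item There is no $\Sigma^1_2[a]$ mof if one of these four properties holds for all $\Delta^1_2[a]$ sets.
\item If $g$ is a Silver real over $V$, then no mof in $V[g]$ is definable from parameters in $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of the following contains an edge of $\Gamma$: a non-meager set with the Baire property, a set of positive measure, a basic Ellentuck neighborhood, and a Silver cube. So a color class of $\chi$ with one of the four regularity properties belongs to the corresponding null ideal. These four ideals are proper $\sigma$-ideals, so the color classes cannot all be regular in the same sense. This gives (1) and (2).

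For (3), note that $\chi$ is definable from $\cA$. Some condition $p$ in the generic filter forces that the given formula defines a mof, and decides the color of the generic real. Choose $n$ outside the domain of $p$. Then $g^n$ is also generic, extends $p$, and generates the same model. So $\chi(g^n)=\chi(g)$, a contradiction.
\end{proof}

\section{Open problems}\label{s.questions}

Theorem \ref{t.main} identifies the strongest statement of each kind, but for $\Sigma^1_1$ relations it leaves that statement unanalyzed. We end with the questions this raises.

\begin{enumerate}
\item Is $\sD$ equivalent to the non-existence of reals of some combinatorially described kind over $L$?
\item Is there such a characterization of the existence of a $\Pi^1_1$ mof? By Theorem \ref{t.mof} and \cite{ST}, this statement lies between $\sD$ and the existence of a $\Delta^1_2$ countable coloring of $\Gamma$.
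\item Does $\sD$ follow from its restriction to $\Delta^1_1$ relations?
\item Which $\Pi^1_3$ sentences are equivalent to the existence of a $\Pi^1_1$ maximal orthogonal subfamily of some $\Pi^0_1$ set of measures?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BL} J.~Brendle and B.~L\"owe, \emph{Solovay-type characterizations for forcing-algebras}, J. Symbolic Logic \textbf{64} (1999), 1307--1323.

\bibitem{FFT} V.~Fischer, S.-D.~Friedman and A.~T\"ornquist, \emph{Projective maximal families of orthogonal measures with large continuum}, J. Log. Anal. \textbf{4} (2012).

\bibitem{FT} V.~Fischer and A.~T\"ornquist, \emph{A co-analytic maximal set of orthogonal measures}, J. Symbolic Logic \textbf{75} (2010), 1403--1414.

\bibitem{Halldorsson} M.~M.~Halld\'orsson, \emph{Approximating the minimum maximal independence number}, Inform. Process. Lett. \textbf{46} (1993), 169--172.

\bibitem{HLZ} J.~He, J.~Luo and S.~Zhang, \emph{Ramsey property and pathological sets: almost disjointness, independence and other maximal objects}, arXiv:2604.26570.

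\bibitem{HS} H.~Horowitz and S.~Shelah, \emph{Maximal independent sets in Borel graphs and large cardinals}, arXiv:1606.04765.

\bibitem{Irving} R.~W.~Irving, \emph{On approximating the minimum independent dominating set}, Inform. Process. Lett. \textbf{37} (1991), 197--200.

\bibitem{Jech} T.~Jech, \emph{Set theory}, third edition, Springer, 2003.

\bibitem{Kakutani} S.~Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. \textbf{49} (1948), 214--224.

\bibitem{KS} A.~S.~Kechris and N.~E.~Sofronidis, \emph{A strong generic ergodicity property of unitary and self-adjoint operators}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1459--1479.

\bibitem{Mansfield} R.~Mansfield, \emph{The non-existence of $\Sigma^1_2$ well-orderings of the Cantor set}, Fund. Math. \textbf{86} (1975), 279--282.

\bibitem{Mejak} S.~Mejak, \emph{Orthogonality of measures and states}, preprint, 2022.

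\bibitem{Miller} A.~W.~Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic \textbf{41} (1989), 179--203.

\bibitem{Moschovakis} Y.~N.~Moschovakis, \emph{Descriptive set theory}, second edition, American Mathematical Society, 2009.

\bibitem{PR} D.~Preiss and J.~Rataj, \emph{Maximal sets of orthogonal measures are not analytic}, Proc. Amer. Math. Soc. \textbf{93} (1985), 471--476.

\bibitem{Schilhan} J.~Schilhan, \emph{Tree forcing and definable maximal independent sets in hypergraphs}, arXiv:2009.06445.

\bibitem{Schrittesser} D.~Schrittesser, \emph{Definable maximal discrete sets with large continuum}, arXiv:1610.03331.

\bibitem{ST} D.~Schrittesser and A.~T\"ornquist, \emph{Definable maximal discrete sets in forcing extensions}, arXiv:1510.08781.

\bibitem{TV} S.~Todor\v{c}evi\'c and Z.~Vidny\'anszky, \emph{A complexity problem for Borel graphs}, arXiv:1710.05079.

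\end{thebibliography}

\end{document}
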